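\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\toba}{\mathscr B}
\newcommand{\wtoba}{\widetilde{\mathscr B}}
\newcommand{\lu}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Ss}{\mathcal S}
\newcommand{\uu}{\mathfrak u}
\newcommand{\wu}{\widetilde{\mathfrak u}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Tw}{\mathbf{Tw}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
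\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Pointed Hopf algebras and divided powers]{Pointed Hopf algebras of finite growth and quantum groups of divided powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for pointed Hopf algebras of Cartan type at roots of unity, of finite Gelfand-Kirillov dimension in characteristic zero or of finite dimension in characteristic $p>7$. Generation in degree one is not assumed, the group may be infinite, and vertices with label $1$ are allowed. Under a condition on the orders of the parameters, the quotient by a radical with symmetric braiding lies between a small quantum group and its quantum group of divided powers. These quotients are classified by the subgroups of a formal group.

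Along the way we characterize Lusztig's quantum group as the universal infinitesimal extension of the small one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ku$ be an algebraically closed field of characteristic $p$, where $p=0$ or $p>7$. A semisimple Lie algebra $\g$ has several quantizations at a root of unity $q$. Two of them are infinite-dimensional: the form $U_q(\g)$ of De Concini, Kac and Procesi \cite{DKP}, and Lusztig's form $\U_q(\g)$ with divided powers \cite{L1,L2}. They are related through the small quantum group,
\begin{equation}\label{eq:forms}
U_q(\g)\twoheadrightarrow\uu_q(\g)\hookrightarrow\U_q(\g).
\end{equation}
The first map has a commutative Hopf kernel, and the second has a cocommutative cokernel.

The Lifting Method asks to what extent such examples exhaust the pointed Hopf algebras $H$. One writes $\gr H\simeq R\#\ku\Gamma$, determines the infinitesimal braiding $V=R^1$, then the diagram $R$, and finally $H$. Andruskiewitsch and Schneider carried this out for finite-dimensional $H$ in characteristic zero, first for abelian groups of large prime exponent \cite{AS1} and then for abelian groups of order prime to $210$ \cite{AS2}. Their last step depends on the fact that $H$ is generated by group-like and skew-primitive elements.

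This fact fails as soon as one allows finite Gelfand-Kirillov dimension or positive characteristic. In the first setting the braidings of diagonal type are known \cite{AG,H2}. Angiono and Campagnolo \cite{AC} determined, with few exceptions, the $\mathbb N_0^\theta$-graded diagrams: they correspond to sets of positive roots closed by sums. Their work leaves aside the last step, and also the vertices with label $1$, which occur already for both $U_q(\g)$ and $\U_q(\g)$. See \cite{AHV} for consequences on noetherianity, and \cite{AV} for quantum groups of divided powers of other types. Hopf algebras of rank one in characteristic zero were classified in \cite{WZZ}. In positive characteristic there are results in rank one \cite{Sc} and in small dimension \cite{X}, and there are the higher Frobenius-Lusztig kernels \cite{Dr}.

We show here that \eqref{eq:forms} is the general pattern in Cartan type. We say that an algebra has \emph{finite growth} if it has finite $\GK$ when $p=0$, and finite dimension when $p>0$. A one-dimensional Yetter-Drinfeld module over $\Gamma$ is given by $g\in\Gamma$ and $\chi\in\widehat\Gamma$; its \emph{label} is $\chi(g)$. We consider pointed Hopf algebras $H$ such that:
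\begin{enumerate}[label=\rm(H\arabic*)]
\item $\Gamma=G(H)$ is finitely generated abelian, and $V$ is a direct sum of one-dimensional Yetter-Drinfeld modules.
\item Finitely many summands $\ku x_1,\dots,\ku x_\theta$ have label $\neq1$. If $x_i$ is given by $(g_i,\chi_i)$, then $\chi_i(g_i)$ has finite order $N_i$ prime to $210$, and $\chi_i^{N_i}=\varepsilon$.
\item $H$ has finite growth.
\end{enumerate}
For instance, every finite-dimensional pointed Hopf algebra with group $(\Z/\ell)^s$, where $\ell>7$ is a prime different from $p$, satisfies (H1)--(H3). Write $V=V_1\oplus V_0$, where $V_1$ is spanned by the $x_i$ and $V_0$ is the sum of the summands with label $1$. We lift each $x_i$ to a skew-primitive element of $H$ on which $\Gamma$ acts by $\chi_i$. The \emph{radical} $\Rad H$ is the largest normal left coideal subalgebra of $H$ annihilated by all $\ad x_i$.

To a small datum $\D$ of finite Cartan type and linking parameters $\lambda$ (see \S\ref{sec:cartan}) there corresponds a small quantum group $\uu(\D,\lambda)$. We construct a Hopf algebra $\U(\D,\lambda)$ containing it, with cokernel the algebra of distributions of a smooth formal group $\mathbf P(\D,\lambda)$. If $\lambda=0$, then $\mathbf P$ is a formal Borel subgroup. If $\uu=\uu_q(\g)$ and the Cartan matrix is invertible in $\ku$, then $\U$ is Lusztig's algebra. Each formal subgroup $S$ of $\mathbf P$ gives an intermediate Hopf algebra $\uu\subseteq\U_S\subseteq\U$. It has finite growth for every $S$ if $p=0$, where $S$ amounts to a Lie subalgebra, and for finite $S$ if $p>0$.

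\begin{theorem}\label{thm:main}
Let $H$ be a pointed Hopf algebra satisfying {\rm(H1)--(H3)}.
\begin{enumerate}[label=\rm(\alph*)]
\item $\Rad H$ lies in a Hopf subalgebra whose infinitesimal braiding is contained in $V_0$, and this braiding is symmetric.
\item There are a faithful datum $\D$, linking parameters $\lambda$ and a formal subgroup $S\subseteq\mathbf P(\D,\lambda)$ such that
\[H/H(\Rad H)^+\simeq\U_S(\D,\lambda).\]
\item Conversely, if $\D$ is faithful, then each $\U_S(\D,\lambda)$ of finite growth satisfies {\rm(H1)--(H3)} and has radical $\ku$. Two of these Hopf algebras are isomorphic if and only if some isomorphism of their small quantum groups matches the subgroups.
\end{enumerate}
\end{theorem}

When $V_0=0$ and $\Gamma$ has prime exponent, no quotient is needed. This gives the counterpart of \cite{AS1} in positive characteristic. The hypothesis $V_0=0$ is automatic for finite-dimensional Hopf algebras in characteristic zero.

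\begin{theorem}\label{thm:p}
Let $p,\ell>7$ be distinct primes. The finite-dimensional pointed Hopf algebras with group $\Gamma=(\Z/\ell)^s$ and $V_0=0$ are exactly the $\U_S(\D,\lambda)$, where $\D$ is a datum over $\Gamma$ and $S$ is a finite subgroup scheme of $\mathbf P(\D,\lambda)$ with $\Lie S\cap\mathfrak t=0$. Here $\mathfrak t$ is the Lie algebra of the torus that rescales the $x_i$.
\end{theorem}

Every infinitesimal group scheme occurs as $S$, and some of these Hopf algebras are not cocycle deformations of their associated graded ones; see \S\ref{subsec:examples}.

The model for the proof is Fitting's theorem that a finite group with trivial solvable radical lies between its socle and the automorphism group of the socle. The small quantum group plays the role of the socle, and automorphisms are replaced by Davydov's twisted automorphisms \cite{Da}. In characteristic zero, the action of the Frobenius group on the representations of $\uu_q(\g)$ goes back to \cite{ArG}, and the autoequivalences of that category were studied in \cite{DEN}.

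Theorem \ref{thm:main} does not classify the radicals, a problem that contains the classification of connected Hopf algebras, nor the extensions of $\U_S$ by them. It also leaves open:

\begin{question}
Does Theorem \ref{thm:main} have an analogue for the other braidings of diagonal type, or without the condition $\chi_i^{N_i}=\varepsilon$?
\end{question}

In \S\ref{sec:cartan} we collect facts on braidings of Cartan type and adjoin to $\uu(\D,\lambda)$ the divided powers of one connected component. In \S\ref{sec:twisted} we compute the formal group of twisted automorphisms and construct $\U(\D,\lambda)$. The theorems are proved in \S\ref{sec:structure}.

\subsection*{Notation}
We set $\I=\{1,\dots,\theta\}$ and use Sweedler notation $\Delta(a)=a_1\ot a_2$. The antipode is $\Ss$, the kernel of the counit of $B$ is $B^+$, and $(\ad a)b=a_1b\Ss(a_2)$. \emph{Normal} means stable under $\ad$. An element $y$ is \emph{$g$-primitive} if $\Delta(y)=y\ot1+g\ot y$, and $\mathcal P(E)$ is the space of primitive elements of $E$. Group-like elements act by conjugation, and \emph{weights} refer to this action. The graded dual of $R$ is $R^d$. Formal groups are connected; their subgroups correspond to the Hopf subalgebras of the algebra of distributions.

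\section{On pointed Hopf algebras of Cartan type}\label{sec:cartan}

\subsection{Coideal subalgebras and quotients}
Let $E$ be a pointed Hopf algebra. We use two standard facts.
\begin{enumerate}[label=\rm(P\arabic*)]
\item A non-zero Hopf ideal of $E$ contains a non-zero $g$-primitive element for some $g$ \cite[\S5.4]{Mo}.
\item Let $B$ be a left coideal subalgebra such that $B\cap G(E)$ is a group, and $C=E/EB^+$. Then $B=\{h: h_1\ot\overline{h_2}=h\ot\overline1\}$, and $E\simeq B\ot C$ as right $C$-comodules \cite{Ma}. If $B$ is normal, then $C$ is a quotient Hopf algebra.
\end{enumerate}
We also need the identity
\begin{equation}\label{eq:ad}
\Delta((\ad a)b)=a_1b_1\Ss(a_3)\ot(\ad a_2)b_2.
\end{equation}
If $K$ is a Hopf subalgebra, then the left $E$-module $C=E/EK^+$ has a well-defined \emph{coadjoint coaction} $\rho(\overline h)=h_1\Ss(h_3)\ot\overline{h_2}$. It satisfies
\begin{equation}\label{eq:yd}
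\rho(ac)=a_1c_{-1}\Ss(a_3)\ot a_2c_0,\qquad a\in E,\ c\in C.
\end{equation}
It is trivial if and only if $E\to C$ is \emph{cocentral}, that is, $h_1\ot\overline{h_2}=h_2\ot\overline{h_1}$ for all $h$.

\subsection{Nichols algebras and distinguished pre-Nichols algebras}
Let $\Gamma$ be abelian. A vector of degree $g$ and weight $\chi$ has \emph{bidegree} $\kappa=(g,\chi)\in\Gamma\times\widehat\Gamma$. We set $\langle(g,\chi),(g',\chi')\rangle=\chi(g')\chi'(g)$.

\begin{lemma}\label{lem:rank2}
Let $W$ have a basis of bidegrees $\kappa,\kappa'$, whose labels $q,q'$ have finite order prime to $210$. If the Nichols algebra $\toba(W)$ has finite growth and $\langle\kappa,\kappa'\rangle\ne1$, then $\langle\kappa,\kappa'\rangle=q^{-m}=(q')^{-m'}$ for positive integers with $mm'\le3$.
\end{lemma}

\begin{proof}
The root system of $W$ is finite; for $p=0$ this is \cite{AG}. So $W$ appears in the rank two list of \cite{H2}, which is also the list for $p>7$ \cite{WH}. Apart from the Cartan types $A_2$, $B_2$, $G_2$, each connected diagram in that list has a vertex whose label has order divisible by $2$ or $3$.
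\end{proof}

A \emph{datum} $\D$ over $\Gamma$ consists of bidegrees $\kappa_i=(g_i,\chi_i)$, $i\in\I$, and a finite Cartan matrix $(a_{ij})$ with the following properties. Setting $q_{ij}=\chi_j(g_i)$, each $q_{ii}$ has finite order $N_i>1$ prime to $210$, and
\[q_{ij}q_{ji}=q_{ii}^{a_{ij}},\qquad \chi_i^{N_i}=\varepsilon.\]
In particular $N_i\ge11$. We call $\D$ \emph{small} if $\Gamma$ is finite, of order invertible in $\ku$, and $g_i^{N_i}=1$ for all $i$. We call it \emph{faithful} if $\bigcap_i\ker\chi_i=1$. Since $q_{ij}^{N_i}=1$, a faithful datum is small.

We write $i\sim j$ if $i,j$ lie in the same connected component $J$. On $J$ we have $q_{ii}=q^{d_i}$, where $d_i\in\{1,2,3\}$ symmetrize the Cartan matrix and $q$ is the label of a short root. So $N_i$ has a constant value $N_J$. For $i\ne j$, the \emph{Serre element} $(\ad x_i)^{1-a_{ij}}x_j$ is primitive in the tensor algebra, of bidegree $\kappa_{ij}=\kappa_i^{1-a_{ij}}\kappa_j$.

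\begin{lemma}\label{lem:degrees}
\begin{enumerate}[label=\rm(\roman*)]
\item If $i\neq j$, then $\langle\kappa_i,\kappa_j\rangle\neq q_{ii}^2$. In particular $\kappa_i\ne\kappa_j$.
\item $\langle\kappa_i,\kappa_{ij}\rangle\ne q_{ii}^{-n}$ for $0\le n\le3$. Also $\kappa_{ij}\ne\kappa_l$ for all $l$.
\item If $\kappa_{ij}$ has trivial weight, then $i\not\sim j$ and $g_ig_j\neq1$. Given $i$, this happens for at most one $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=-a_{ij}\le3$. We have $\langle\kappa_i,\kappa_j\rangle=q_{ii}^{-m}$ and $\langle\kappa_i,\kappa_{ij}\rangle=q_{ii}^{m+2}$. Since $N_i\ge11$, this gives (i) and (ii), except for $\kappa_{ij}\neq\kappa_i$. That equality would force $m=0$ and then $\kappa_j=1$.

For (iii), evaluate $\chi_i^{m+1}\chi_j=\varepsilon$ at $g_i$ and $g_j$. We get $q_{ji}=q_{ii}$ and $q_{ii}^{m+1}q_{jj}=1$. If $i\sim j$, then $N_i$ divides $(m+1)d_i+d_j\le9$, which is absurd. So $m=0$, and $g_ig_j\ne1$ by (ii). If $l\neq j$ were a second such vertex, then $\chi_l=\chi_j$ and $q_{ll}=q_{jj}$. Hence $\langle\kappa_j,\kappa_l\rangle=q_{jj}^2$, against (i).
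\end{proof}

Let $V_1=\bigoplus_i\ku x_i$ be the Yetter-Drinfeld module of $\D$ and $\toba=\toba(V_1)$. Let $\wtoba=\wtoba(V_1)$ be the quotient of $T(V_1)$ by the Serre elements. Let $\varDelta_+$ be the set of positive roots, $x_\alpha$ the root vectors, and $N_\alpha=N_J$ for $\alpha$ supported on $J$.

\begin{prop}\label{prop:known}
The ordered monomials in the $x_\alpha$ form a basis of $\wtoba$. The $x_\alpha^{N_\alpha}$ generate a central polynomial Hopf subalgebra $Z$, and $\toba=\wtoba/\wtoba Z^+$. Moreover $Z$ is the algebra of functions on a maximal unipotent subgroup $\mathrm U=\prod_J\mathrm U_J$ of a semisimple group of type $(a_{ij})$.
\end{prop}

This is known. For symmetric braidings see \cite{DKP,L1,L2}; the bases and the quantum Frobenius map exist over rings that specialize to $\ku$, cf. \cite{Dr}. The general case follows by twisting, see \cite{AS2} and \cite[Chapter 16]{HS}.

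The algebra of divided powers is $\lu=\wtoba(V_1^*)^d$. It is coradically graded, contains $\toba$, and $\lu/\lu V_1\simeq\Dist\mathrm U$. If $\D$ is small, the resulting map $\lu\#\ku\Gamma\to\Dist\mathrm U$ is a cocentral Hopf algebra map. A subscript $J$ refers to a connected component. Note that $\lu_J$ and $\toba_J$ coincide in degrees less than $N_J$.

\subsection{Linking and divided powers}
From here to the end of \S\ref{sec:twisted}, $\D$ is small. \emph{Linking parameters} are scalars $\lambda_{ij}$, $i\not\sim j$, with $\lambda_{ji}=-q_{ji}\lambda_{ij}$, and $\lambda_{ij}=0$ unless $\chi_i\chi_j=\varepsilon$. Let $\wu(\D,\lambda)$ be the quotient of $T(V_1)\#\ku\Gamma$ by the relations
\begin{equation}\label{eq:rels}
\begin{aligned}
(\ad x_i)^{1-a_{ij}}x_j&=0,& &i\sim j,\ i\ne j,\\
x_ix_j-q_{ij}x_jx_i&=\lambda_{ij}(1-g_ig_j),& &i\not\sim j.
\end{aligned}
\end{equation}
Let $\uu=\uu(\D,\lambda)$ be its quotient by the elements $x_\alpha^{N_\alpha}$.

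\begin{definition}
An \emph{infinitesimal extension} of $\uu$ is a pointed Hopf algebra $E\supseteq\uu$ with $G(E)=\Gamma$, such that $E\uu^+$ is a Hopf ideal and $\pi:E\to C=E/E\uu^+$ is cocentral.
\end{definition}

The Hopf algebra $C$ is then connected and cocommutative.

\begin{lemma}\label{lem:criterion}
Let $E\supseteq\uu$ be a pointed Hopf algebra with $G(E)=\Gamma$, and $C=E/E\uu^+$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\Gamma$ acts trivially on $C$, then $E\uu^+$ is a Hopf ideal and the coefficient coalgebra of $(C,\rho)$ commutes with $\uu$. If this coalgebra is $\ku$, then $E$ is an infinitesimal extension.
\item In an infinitesimal extension, a $g$-primitive element with $g\ne1$ lies in $\uu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $x_i$ has non-trivial weight, so $x_iC=0$. Hence $\uu^+E\subseteq E\uu^+$. Thus $C$ is a connected bialgebra, and so a Hopf algebra. The rest follows from \eqref{eq:yd}.

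(ii) Cocentrality gives $g\ot\pi(y)=1\ot\pi(y)$. So $\pi(y)=0$, and $y\in\uu$ by (P2).
\end{proof}

Part (i) below and its proof come from \cite{AS2}. We need the construction for (ii).

\begin{prop}\label{prop:EJ}
\begin{enumerate}[label=\rm(\roman*)]
\item Multiplication identifies $\wu$ with $\bigotimes_J\wtoba_J\ot\ku\Gamma$, and each $Z_J$ is central in $\wu$. Hence $\uu$ is identified with $\bigotimes_J\toba_J\ot\ku\Gamma$.
\item For each $J$ there is an infinitesimal extension $E_J$ of $\uu$ containing $\lu_J\#\ku\Gamma$, whose projection extends $\lu_J\#\ku\Gamma\to\Dist\mathrm U_J$ and has the same image.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on the number of components. Fix $J$ and put $L=\lu_J\#\ku\Gamma$. Let $M$ be the algebra $\wu$ of the remaining vertices over the group $\prod_{j\notin J}\Z/N_j$. The generators $y_j$ of this group replace the $g_j$, and act as they do.

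Let $\eta_j$ be the character of $L$ that extends $\chi_j^{-1}$ and vanishes in positive degrees. Let $\xi_j$ be the functional supported in degree one with $\xi_j(x_ig)=\lambda_{ji}$. It satisfies $\xi_j(ab)=\xi_j(a)\varepsilon(b)+\eta_j(a)\xi_j(b)$. We define a pairing of $M$ and $L$ by $\tau(y_j,-)=\eta_j$, $\tau(x_j,-)=\xi_j$ and
\[\tau(mm',a)=\tau(m',a_1)\tau(m,a_2),\qquad\tau(m,ab)=\tau(m_1,a)\tau(m_2,b).\]
It respects $y_jx_l=q_{jl}x_ly_j$, because $q_{jl}q_{ji}=1$ whenever $\lambda_{li}\ne0$. If $r$ is one of the relations \eqref{eq:rels} of $M$, then $\tau(r,-)$ is a skew derivation supported in a single degree between $2$ and $5$. It vanishes, since in these degrees $L$ is spanned by products of elements of degree one. So $\tau$ is well defined.

By \cite{DT}, the coalgebra $L\ot M$ is a Hopf algebra with subalgebras $L$ and $M$ and
\begin{equation}\label{eq:double}
ma=\tau(m_1,a_1)\,a_2m_2\,\tau^{-1}(m_3,a_3).
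\end{equation}
Here the $y_jg_j^{-1}$ are central, $gx_j=\chi_j(g)x_jg$, and $x_jx_i-q_{ji}x_ix_j=\lambda_{ji}(1-y_jg_i)$ for $i\in J$, $j\notin J$.

For (i), pull $\tau$ back along $\wtoba_J\#\ku\Gamma\to L$, form the same product and set $y_j=g_j$. The result satisfies \eqref{eq:rels} and has the asserted decomposition. Since such products span $\wu$, it is $\wu$. The subcoalgebra $Z_J$ maps to the scalars in $L$, so it is central by \eqref{eq:double}.

For (ii), let $Z'=\bigotimes_{J'\ne J}Z_{J'}$, a central Hopf subalgebra of $M$, and let $\uu_J=\toba_J\#\ku\Gamma$. For reasons of degree, $Z'$ pairs to zero with the elements $g-1$ and $x_i$, and hence with $L\uu_J^+$. Thus $\tau(Z',-)$ factors through the cocentral map $L\to\Dist\mathrm U_J$. For $z\in Z'$, \eqref{eq:double} now gives $za\in L\ot Z'$ and $(\id\ot\varepsilon)(za)=\varepsilon(z)a$. So $L\ot MZ'^+$ is a Hopf ideal.

Let $E_J$ be the quotient by this ideal and by the relations $y_j=g_j$. It contains $L$ and $\uu$, and $E_J=L\ot_{\uu_J}\uu$. Therefore $E_J/E_J\uu^+=L/L\uu_J^+$. The action of $\Gamma$ and the coaction $\rho$ on this quotient can be computed in $L$, where they are trivial. Lemma \ref{lem:criterion} applies.
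\end{proof}

The coproduct of an ordered product as in (i) does not involve $\lambda$. Hence
\begin{equation}\label{eq:coalg}
\uu\simeq\toba\#\ku\Gamma\quad\text{as coalgebras with $\Gamma$-action.}
\end{equation}
In particular $\mathcal P(\uu)=0$. Up to scalars, the $g$-primitive weight vectors of $\uu$ are $1-g$ and the $x_i$ with $g_i=g$.

\section{Twisted automorphisms of small quantum groups}\label{sec:twisted}

Throughout, $A$ runs over the finite-dimensional commutative local algebras, $\mathfrak m$ is its maximal ideal, and $X_A=X\ot A$. The \emph{points} of a connected cocommutative coalgebra $C$ are the group-like elements of the $C_A$. Since $C$ is the union of its finite-dimensional subcoalgebras, Yoneda's lemma identifies linear maps $C\to X$ with natural maps from points to $X_A$. So linear maps on $C$ may be defined, and identities checked, on points.

\subsection{The points of an extension}
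Let $\Tw(A)$ be the set of pairs $(\phi,F)$ of the following kind. The map $\phi$ is an $A$-algebra automorphism of $\uu_A$ that preserves $\varepsilon$ and is the identity modulo $\mathfrak m$, the element $F$ lies in $1\ot1+\uu^+\ot\uu^+\ot\mathfrak m$, and
\begin{gather}
\Delta(\phi(a))\,F=F\,(\phi\ot\phi)\Delta(a),\label{eq:tw1}\\
(\Delta\ot\id)(F)\,(F\ot1)=(\id\ot\Delta)(F)\,(1\ot F).\label{eq:tw2}
\end{gather}
This is a group with product $(\phi,F)(\phi',F')=(\phi\phi',F\,(\phi\ot\phi)(F'))$. The group $\mathbf I(A)=1+\uu^+\ot\mathfrak m$ maps to it by
\[\partial a=\big(\Ad a,\ \Delta(a)(a\ot a)^{-1}\big).\]
We have $(\phi,F)\,\partial a\,(\phi,F)^{-1}=\partial(\phi(a))$. Also $\partial$ is injective, since the leading term of a non-trivial group-like element of $\mathbf I(A)$ would give a non-zero element of $\mathcal P(\uu)$. We set
\[\mathbf P(A)=\Tw(A)/\partial\mathbf I(A).\]

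Let $E$ be an infinitesimal extension, and let $S(A)$ be the group of points of $C$. By (P2), $E$ is an injective $C$-comodule. So there is a colinear map $\gamma:C\to E$ with $\gamma(1)=1$. It is convolution invertible because $C$ is connected, and we may normalize it so that $\varepsilon\gamma=\varepsilon$. Then $a\ot c\mapsto a\gamma(c)$ is a bijection $\uu\ot C\to E$ \cite[\S7.2]{Mo}. Put
\[\mathbf G_E(A)=\{v\in1+E^+\ot\mathfrak m:\ (\id\ot\pi)\Delta(v)=v\ot\pi(v)\}.\]
This group is an extension of $S(A)$ by $\mathbf I(A)$, and $\gamma$ is a set-theoretic section.

Conjugation by $v\in\mathbf G_E(A)$ preserves the coinvariants $\uu_A$. By coassociativity and cocentrality, $\Delta(v)$ is homogeneous of degree $\pi(v)$ for the coaction of $C$ on each tensor factor. So $\Delta(v)(v\ot v)^{-1}\in(\uu\ot\uu)_A$. We obtain a homomorphism extending $\partial$,
\[\partial_E:\mathbf G_E(A)\to\Tw(A),\qquad v\mapsto\big(\Ad v,\ \Delta(v)(v\ot v)^{-1}\big),\]
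and therefore a homomorphism $S\to\mathbf P$.

\subsection{The formal group}
Applied to $E_J$, this gives $\widehat{\mathrm U}_J\to\mathbf P$, where the hat denotes formal completion. Let $T$ be the group of $(t_i)\in\mathbb G_m^\theta$ with $t_it_j=1$ whenever $\lambda_{ij}\ne0$. It is a torus by Lemma \ref{lem:degrees} (iii). It acts on $\uu$ by the Hopf algebra automorphisms $x_i\mapsto t_ix_i$, which gives $\widehat T\to\Tw$. Set $\mathfrak t=\Lie T$ and $\mathfrak n_J=\Lie\mathrm U_J$.

Over the dual numbers, the elements of $\Tw$ have the form $(\id+\epsilon\delta,1+\epsilon\omega)$. Let $\mathfrak p=\mathbf P(\ku[\epsilon])$. It is the space of these pairs $(\delta,\omega)$ modulo the \emph{inner} pairs $([a,-],da)$, where $a\in\uu^+$ and $da=\Delta(a)-a\ot1-1\ot a$.

\begin{lemma}\label{lem:tangent}
The pairs with $\omega=0$ are exactly those coming from $\mathfrak t$. The map $\mathfrak t\oplus\bigoplus_J\mathfrak n_J\to\mathfrak p$ is bijective.
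\end{lemma}

\begin{proof}
If $\omega=0$, then $\delta$ is a derivation and a coderivation. For $g\in\Gamma$, the element $\delta(g)g^{-1}$ is primitive, hence zero. So $\delta(x_i)$ is $g_i$-primitive of weight $\chi_i$, and $\delta(x_i)=t_ix_i$ by Lemma \ref{lem:degrees} (i). By \eqref{eq:rels}, $t_i+t_j=0$ whenever $\lambda_{ij}\ne0$. This proves the first claim.

Next we bound $\dim\mathfrak p$. By \eqref{eq:tw2}, $\omega$ is a $2$-cocycle in the cobar complex of $\uu$, so it has a class in $\Ext^2_{\uu^*}(\ku,\ku)$. Taking $a=g\in\Gamma$ in \eqref{eq:tw1} gives $\omega-g\cdot\omega=d(\delta(g)g^{-1})$. So the class is $\Gamma$-invariant, and we have an exact sequence
\[\mathfrak t\longrightarrow\mathfrak p\longrightarrow\Ext^2_{\uu^*}(\ku,\ku)^\Gamma.\]
By \eqref{eq:coalg}, the last term is the part of trivial bidegree of $\Ext^2_{\toba(V_1^*)}(\ku,\ku)$. This space is dual to the space of minimal relations of $\toba(V_1^*)$, which is spanned by Serre elements and powers of root vectors. No Serre element has trivial bidegree, by Lemma \ref{lem:degrees} (ii). Hence $\dim\mathfrak p\le\dim\mathfrak t+|\varDelta_+|$.

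It remains to prove injectivity. We may choose the section $\gamma_J$ of $E_J$ with values in $\lu_J\#\ku\Gamma$. Suppose that $t+\sum_Jy_J$ gives the inner pair of $a$. Then $\sum_Jd\gamma_J(y_J)=da$. View $\uu$ as a subcoalgebra of $\lu\#\ku\Gamma$ by \eqref{eq:coalg}. Then $\sum_J\gamma_J(y_J)-a$ is primitive. It is zero, because $\lu$ is coradically graded and no $g_i$ is $1$. Projecting to $\Dist\mathrm U$ we get $y_J=0$ for all $J$. Hence $a=0$ and $t=0$.
\end{proof}

\begin{prop}\label{prop:cell}
Multiplication, in any fixed order, is a bijection
\[\widehat T(A)\times\prod_J\widehat{\mathrm U}_J(A)\longrightarrow\mathbf P(A).\]
Thus $\mathbf P=\mathbf P(\D,\lambda)$ is a smooth formal group of dimension $\dim T+|\varDelta_+|$.
\end{prop}

\begin{proof}
Call the left side $\mathbf X(A)$, and argue by induction on $\dim A$. Let $A'=A/\ku\epsilon$, where $0\ne\epsilon\in\mathfrak m$ and $\epsilon\mathfrak m=0$. The kernel of $\Tw(A)\to\Tw(A')$ is central and consists of the pairs $(\id+\epsilon\delta,1+\epsilon\omega)$ above. Since $\mathbf I(A)\to\mathbf I(A')$ is surjective and $\partial$ is injective, the kernel of $\mathbf P(A)\to\mathbf P(A')$ is the central subgroup $\mathfrak p$.

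By smoothness, $\mathbf X(A)\to\mathbf X(A')$ is surjective, and its fibres are torsors under $\mathfrak t\oplus\bigoplus\mathfrak n_J$. Multiplication is equivariant along the bijection of Lemma \ref{lem:tangent}. So bijectivity for $A'$ implies bijectivity for $A$.
\end{proof}

\subsection{The universal extension}
Proposition \ref{prop:cell} and the maps $\gamma_J$ give a natural section $s\mapsto w_s=(\phi_s,F_s)$ of $\Tw\to\mathbf P$, with $w_1=1$. Define $\sigma(s,t)\in\mathbf I(A)$ by $w_sw_t=\partial\sigma(s,t)\,w_{st}$. Let
\[\U=\U(\D,\lambda)=\uu\ot\Dist\mathbf P,\]
and write $a[s]$ for $a\ot s$. We define the structure on points:
\[a[s]\cdot b[t]=a\,\phi_s(b)\,\sigma(s,t)[st],\qquad\Delta(a[s])=\Delta(a)F_s\,([s]\ot[s]),\]
and $\varepsilon(a[s])=\varepsilon(a)$. For a formal subgroup $S\subseteq\mathbf P$ we put $\U_S=\uu\ot\Dist S$.

\begin{theorem}\label{thm:universal}
\begin{enumerate}[label=\rm(\roman*)]
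\item $\U$ and the $\U_S$ are infinitesimal extensions of $\uu$.
\item For each infinitesimal extension $E$ there is a unique Hopf algebra map $f:E\to\U$ that is the identity on $\uu$. Its image is of the form $\U_S$.
\item The commutator action on $\uu$ identifies $\mathcal P(\U_S)$ with $\mathfrak t\cap\Lie S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) With $\sigma=\sigma(s,t)$, the definition of $\sigma$ reads
\[\phi_s\phi_t=(\Ad\sigma)\phi_{st},\qquad F_s\,(\phi_s\ot\phi_s)(F_t)\,(\sigma\ot\sigma)=\Delta(\sigma)F_{st}.\]
Associativity in $\Tw$ and injectivity of $\partial$ give $\sigma(r,s)\sigma(rs,t)=\phi_r(\sigma(s,t))\sigma(r,st)$. With the first equality, this shows that $\U$ is associative. It is coassociative by \eqref{eq:tw2}. The coproduct is multiplicative by \eqref{eq:tw1} and the second equality.

The coradical filtration of $\Dist\mathbf P$ induces a coalgebra filtration of $\U$ that begins with $\uu$. So $\U$ is pointed with group $\Gamma$, and hence is a Hopf algebra. The map $\varepsilon\ot\id$ is a cocentral Hopf algebra map with kernel $\U\uu^+$. The same applies to $\U_S$.

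(ii) The elements of $\mathbf G_\U(A)$ are the $a[s]$ with $a\in\mathbf I(A)$ and $s\in\mathbf P(A)$, and $\partial_\U(a[s])=(\partial a)w_s$. So $\partial_\U$ is bijective. Let $\beta=\partial_\U^{-1}\partial_E$, a homomorphism that is the identity on $\mathbf I$.

A map $f$ as in the statement sends $\mathbf G_E$ to $\mathbf G_\U$ and preserves the associated pairs. So it must be given by
\[f(a\gamma(s))=a\,\beta(\gamma(s)),\qquad a\in\uu.\]
Conversely, this formula defines a left $\uu$-linear map $f$, which agrees with $\beta$ on $\mathbf G_E$. Let $v,v'\in\mathbf G_E(A)$ and $\partial_Ev=(\phi,F)$. Then
\[av\cdot bv'=a\phi(b)\,vv',\qquad\Delta(av)=\Delta(a)F(v\ot v),\]
and the same formulas hold for $\beta(v)$ and $\beta(v')$. So $f$ is a bialgebra map. It induces a Hopf algebra map $\overline f:C\to\Dist\mathbf P$, and $\beta(\gamma(s))\in\mathbf I(A)[\overline f(s)]$. Hence $f(E)=\uu\ot\overline f(C)$.

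(iii) An element $y$ is primitive if and only if $1+\epsilon y$ lies in $\mathbf G_\U(\ku[\epsilon])$ and its pair has $\omega=0$. Apply the bijectivity of $\partial_\U$ and Lemma \ref{lem:tangent}.
\end{proof}

If $p=0$, then $\GK\U_S=\dim\Lie S$. If $p>0$ and $S$ is finite, then $\dim\U_S=|S|\,|\Gamma|\prod_{\alpha\in\varDelta_+}N_\alpha$. The map $f$ is an isomorphism as soon as the formal group of $E$ is smooth and its Lie algebra maps bijectively to $\mathfrak p$. This identifies $\U$ in the two extreme cases.

\begin{example}\label{ex:borel}
If $\lambda=0$, then $\U\simeq(\lu\#\ku\Gamma)\rtimes\Dist T$. So $\mathbf P$ is the completion of $\mathrm U\rtimes T$, a Borel subgroup of the adjoint group.
\end{example}

\begin{example}\label{ex:lusztig}
Let $q$ have order $N>1$ prime to $210$. Then $\uu_q(\g)$, with $K_i^N=1$, has two copies of the diagram of $\g$, linked vertex by vertex; the generators are $E_i$ and $F_iK_i$. The quantum Frobenius map \cite{L1,L2,Dr} makes $\U_q(\g)$ an infinitesimal extension with quotient $\Dist G$, where $G$ is simply connected. Cocentrality is immediate on the divided powers.

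The Cartan subalgebra of $\Lie G$ maps to $\mathfrak t$ through a non-zero multiple of the Cartan matrix. If that matrix is invertible in $\ku$, the injectivity argument of Lemma \ref{lem:tangent} shows that $\Lie G\to\mathfrak p$ is bijective. Then $\U\simeq\U_q(\g)$ and $\mathbf P\simeq\widehat G$.
\end{example}

\section{Pointed Hopf algebras of finite growth}\label{sec:structure}

Let $H$ satisfy (H1)--(H3), and let $K$ be the Hopf subalgebra generated by $\Gamma$ and the $x_i$. We first restrict the bidegrees of the diagram. We then use them to locate the radical, and finally apply Theorem \ref{thm:universal} to the quotient.

\subsection{The diagram}
The algebras $\gr H$, $R$ and $\toba(V)$ have finite growth. By Lemma \ref{lem:rank2}, $V_1$ is of Cartan type, and each bidegree of $V_0$ pairs trivially with all bidegrees of $V$. In particular the braiding of $V_0$ is symmetric. The root system of $V_1$ is finite, so its Cartan matrix is of finite type \cite{AG,H1}. Thus the $\kappa_i=(g_i,\chi_i)$ form a datum over $\Gamma$.

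Let $\Lambda\subseteq\Gamma\times\widehat\Gamma$ be the subgroup generated by the bidegrees of $V_0$ and the $\kappa_i^{N_i}$. Let $X$ be its projection to $\widehat\Gamma$. All elements of $\Lambda$ have label $1$ and pair trivially with the $\kappa_i$. It follows that
\begin{equation}\label{eq:notinX}
\chi_i\notin X\quad\text{for all }i\in\I.
\end{equation}
Indeed, $(g,\chi_i)\in\Lambda$ would give both $\chi_i(g)=1$ and $\chi_i(g)q_{ii}=1$.

\begin{prop}\label{prop:diagram}
All bidegrees of $R/RV_1$ belong to $\Lambda$.
\end{prop}

\begin{proof}
Each $R^n$ embeds in $V^{\ot n}$. So $R$ is the directed union of finitely generated graded Hopf subalgebras $R'$ containing $V_1$, and it is enough to treat one of them. Write $(R')^1=V_1\oplus V_0'$. The dual $(R')^d$ is generated in degree one and has the same Hilbert series as $R'$. So it has finite growth.

If $W$ is a Yetter-Drinfeld submodule of its primitive elements, then $\toba(W)$ has finite growth. Indeed, the subalgebra generated by $W$, filtered by the powers of $W$, has a pre-Nichols algebra of $W$ as its associated graded algebra.

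Consider in $(R')^d$ a Serre element $z=(\ad x_i^*)^{1-a_{ij}}x_j^*$, or an element $z=(\ad x_i^*)v$ with $v\in(V_0')^*$ homogeneous. It is primitive, and its label has order prime to $210$. Its bidegree pairs with that of $x_i^*$ to $q_{ii}^{m+2}$, where $0\le m\le3$. If $z\ne0$, then Lemma \ref{lem:rank2} applied to $\ku x_i^*\oplus\ku z$ gives $N_i\le8$. So $z=0$.

Therefore $(R')^d$ is a quotient of the braided tensor product $\wtoba(V_1^*)\ot T((V_0')^*)$. Dually,
\[\toba\subseteq R'\subseteq R'':=\lu\ot T((V_0')^*)^d.\]
The bidegrees of $R''/R''V_1\simeq\Dist\mathrm U\ot T((V_0')^*)^d$ lie in $\Lambda$. Finally, $R'$ is free over the Frobenius algebra $\toba$, so it is a direct summand of the right $\toba$-module $R''$. Hence $R'/R'V_1$ embeds in $R''/R''V_1$.
\end{proof}

Since $\Gamma$ is finitely generated and acts diagonally on $\gr H$, it acts locally finitely on $H$. Let $H^X$ be the sum of the generalized weight spaces with weights in $X$. It is a subalgebra.

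\begin{cor}\label{cor:diagram}
\begin{enumerate}[label=\rm(\roman*)]
\item $H=H^XK$.
\item $C=H/HK^+$ has an exhaustive filtration by $\Gamma$-stable subcomodules for $\rho$, whose factors are sums of one-dimensional objects with bidegrees in $\Lambda$.
\item The relations \eqref{eq:rels} hold in $H$, for some $\lambda$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Proposition \ref{prop:diagram}, by induction along the coradical filtration $(H_n)$.

For (ii), let $C_n$ be the image of $H_n$. Then $C_n/C_{n-1}$ is a quotient of $(R/RV_1)^n$ as a $\Gamma$-module. If $h\in H_n$ lifts an element of $R^n$ of degree $g$, then $h_1\ot h_2\ot h_3\equiv g\ot h\ot1$ modulo $H\ot H_{n-1}\ot H$. So $\rho$ induces the grading by $\Gamma$.

For (iii), $(\ad x_i)^{1-a_{ij}}x_j$ is a $g$-primitive vector of weight $\chi$, where $\kappa_{ij}=(g,\chi)$. This bidegree does not occur in $V$, by Lemma \ref{lem:degrees} (ii). So the element is a multiple of $1-g$. It vanishes unless $\chi=\varepsilon$, and we conclude by Lemma \ref{lem:degrees} (iii).
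\end{proof}

\subsection{The radical}
Let $\Nc$ be the sum of all $\ad K$-stable left coideals of $H$ contained in $H^X$. We will see that $\Nc=\Rad H$.

\begin{lemma}\label{lem:N}
$\Nc$ is a normal left coideal subalgebra annihilated by all $\ad x_i$. It contains no $x_i$, and $\Nc\cap\Gamma=\bigcap_i\ker\chi_i$.
\end{lemma}

\begin{proof}
The product of two such coideals is again one, so $\Nc$ is a subalgebra. The space $(\ad H)\Nc$ is a normal left coideal, by \eqref{eq:ad}. By Corollary \ref{cor:diagram} (i), it equals $(\ad H^X)\Nc\subseteq H^X$. So it is contained in $\Nc$.

By \eqref{eq:notinX}, $x_i\notin\Nc$ and $(\ad x_i)\Nc=0$. The last claim follows from $(\ad x_i)g=(1-\chi_i(g))x_ig$.
\end{proof}

Let $\varpi:H\to\overline H=H/H\Nc^+$ be the projection. By (P2), $\overline H$ is a pointed Hopf algebra with group $\overline\Gamma=\Gamma/\bigcap\ker\chi_i$. The $\kappa_i$ induce a faithful datum $\D$ over $\overline\Gamma$. We regard weights of $\overline H$ as characters of $\Gamma$.

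\begin{lemma}\label{lem:reduced}
The only $\ad K$-stable left coideal of $\overline H$ that contains $1$ and has all its weights in $X$ is $\ku$.
\end{lemma}

\begin{proof}
Let $\overline Y$ be such a coideal, and put
\[Y=\{h\in H:\ h_1\ot\varpi(h_2)\in H\ot\overline Y\}.\]
This is a left coideal, and it is $\ad K$-stable by \eqref{eq:ad}. As a $\Gamma$-module it is the cotensor product $H\square_{\overline H}\overline Y$.

Now $\overline Y$ is a union of finite-dimensional $\Gamma$-stable subcomodules. Each of them has a $\Gamma$-stable flag of subcomodules with one-dimensional factors. The cotensor product of $H$ with a factor of bidegree $(\varpi(g),\chi)$ is $\Nc g\ot\ku_\chi$, whose weights lie in $X$. So $Y\subseteq H^X$, and hence $Y=\Nc$. Under the isomorphism $H\simeq\Nc\ot\overline H$ of (P2), $Y$ corresponds to $\Nc\ot\overline Y$ and $\Nc$ to $\Nc\ot\ku$. Thus $\overline Y=\ku$.
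\end{proof}

\begin{prop}\label{prop:quotient}
$\overline H$ is isomorphic to $\U_S(\D,\lambda)$ for some $S$.
\end{prop}

\begin{proof}
\emph{Step 1: $\varpi(K)\simeq\uu=\uu(\D,\lambda)$.} Corollary \ref{cor:diagram} (iii) gives a surjection $\wu\to\varpi(K)$. The image of each $Z_J$ is a subcoalgebra commuting with $\varpi(K)$, so it is $\ku$ by Lemma \ref{lem:reduced}. We obtain a surjection $\uu\to\varpi(K)$. Its kernel contains no $1-g$ with $g\neq1$. It contains no $x_i$ either, since $\varpi(x_i)=0$ would give $x_i\in\Nc$ by (P2). The kernel is $\overline\Gamma$-stable, so it vanishes by (P1).

\smallskip
\emph{Step 2: if $y\in\overline H\setminus\uu$ is $g$-primitive of weight $\chi$, then $\kappa=(g,\chi)$ is trivial.} By (P2), the class $\overline y$ of $y$ in $\overline C=\overline H/\overline H\uu^+$ is not zero. It satisfies $\rho(\overline y)=g\ot\overline y$. Since $\overline C$ is a quotient of $C$, Corollary \ref{cor:diagram} (ii) shows that $\kappa$ comes from $\Lambda$. In particular $\chi\in X$ and $\langle\kappa,\kappa_i\rangle=1$ for all $i$.

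It follows that $(\ad x_i)y$ is $g_ig$-primitive. Its weight $\chi_i\chi$ is not in $X$, so it lies in $\uu$ by the previous paragraph. If it is not zero, then it is a multiple of some $x_j$ with $\kappa_j=\kappa_i\kappa$. Then $\langle\kappa_i,\kappa_j\rangle=q_{ii}^2$, so $j=i$ by Lemma \ref{lem:degrees} (i), and $\kappa=1$. The elements $(\ad x_i)y$ cannot all vanish, by Lemma \ref{lem:reduced} applied to $\ku+\ku y$.

\smallskip
\emph{Step 3: $\overline H$ is an infinitesimal extension.} By Step 2, the infinitesimal braiding of $\overline H$ is the sum of $V_1$ and a trivial Yetter-Drinfeld module. So $\overline H$ satisfies (H1)--(H3). Its own group $\Lambda$ is trivial, because $\D$ is small. By Corollary \ref{cor:diagram} (ii) for $\overline H$, the group $\overline\Gamma$ acts trivially on $\overline C$. By Lemma \ref{lem:criterion} (i), the coefficient coalgebra of $\overline C$ commutes with $\uu$. It is therefore $\ku$, by Lemma \ref{lem:reduced}, and Lemma \ref{lem:criterion} (i) gives the claim.

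\smallskip
\emph{Step 4: the map $f:\overline H\to\U$ of Theorem \ref{thm:universal} is injective.} Otherwise (P1) gives a non-zero $g$-primitive element $y\in\ker f$. It is not in $\uu$, so it is primitive by Lemma \ref{lem:criterion} (ii). Since $1+\epsilon y$ normalizes $\uu_{\ku[\epsilon]}$, we have $[y,\uu]\subseteq\uu\cap\ker f=0$. This contradicts Lemma \ref{lem:reduced} for $\ku+\ku y$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (c). By Lemma \ref{lem:criterion} (ii) and Theorem \ref{thm:universal} (iii), the skew-primitive weight vectors of $\U_S$ are, up to scalars, the elements $1-g$, the $x_j$, and the elements of $\mathfrak t\cap\Lie S$. So (H1) and (H2) hold.

None of these vectors, if non-zero, is annihilated by all $\ad x_i$. For $1-g$ this is because $\D$ is faithful. For the others, $(\ad x_j)x_j=(1-q_{jj})x_j^2\ne0$ and $(\ad x_i)t=-t_ix_i$. On the other hand, a $\Gamma$-stable left coideal $Y\supsetneq\ku$ contains such a vector: lift to $Y^+$ a weight vector spanning a subcomodule of $Y/\ku$. Hence $\Rad\U_S=\ku$.

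The subalgebra $\uu$ is generated by the group-like elements and the $g$-primitive elements with $g\ne1$. So an isomorphism $\U_S\to\U'_{S'}$ restricts to an isomorphism $\uu\to\uu'$. By Theorem \ref{thm:universal} (ii), each isomorphism $\uu\to\uu'$ extends uniquely to an isomorphism $\U\to\U'$, and the restriction of this extension is the only extension to $\U_S$. This proves (c).

For (b), we have $\Nc\subseteq\Rad H$ by Lemma \ref{lem:N}. By Proposition \ref{prop:quotient} and (c), $\varpi(\Rad H)\subseteq\Rad\overline H=\ku$. Since $\Rad H$ is a left coideal, it consists of coinvariants of $\varpi$. So $\Rad H=\Nc$ by (P2), and (b) is Proposition \ref{prop:quotient}.

For (a), the coaction $\Nc\to H\ot\Nc$ is $\Gamma$-equivariant. So its coefficient coalgebra, which contains $\Nc$, lies in $H^X$. This coalgebra and $\Gamma$ generate a Hopf subalgebra contained in $H^X$. By \eqref{eq:notinX}, its infinitesimal braiding lies in $V_0$.
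\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
Let $H$ be as in the statement. Its datum $\D$ is small, $\Lambda$ is trivial, and $\mathcal P(H)=0$. So the only subcoalgebra of $H$ with coradical $\ku1$ is $\ku1$.

This applies to the image of each $Z_J$ under $\wu\to K$, and so $K\simeq\uu(\D,\lambda)$ by (P1). By Corollary \ref{cor:diagram} (ii), it also applies to the coefficient coalgebra of $H/H\uu^+$, and $\Gamma$ acts trivially on this quotient. Thus $H$ is an infinitesimal extension. The map $f:H\to\U$ is injective by (P1), because all skew-primitive elements of $H$ lie in $\uu$. So $H\simeq\U_S$.

Finally, by Lemma \ref{lem:criterion} (ii) and Theorem \ref{thm:universal} (iii), $\U_S$ has $V_0=0$ if and only if $\Lie S\cap\mathfrak t=0$.
\end{proof}

\subsection{Examples}\label{subsec:examples}

\begin{example}
Let $p=0$ and $\lambda=0$. A subset $B\subseteq\varDelta_+$ closed by sums spans a $T$-stable subalgebra of $\Lie\mathrm U$. The corresponding $\U_S$ is the bosonization of the graded dual of the pre-Nichols algebra attached to $B$ in \cite{AC}. By Theorem \ref{thm:main}, passing from these to all Hopf algebras with trivial radical and $\lambda=0$ amounts to allowing arbitrary subalgebras of the Borel subalgebra.
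\end{example}

\begin{example}
Let $p>7$ and let $S$ be any infinitesimal group scheme. Choose $n$ prime to $p$ and an embedding $S\subseteq SL_n$ that fixes the vector $(1,\dots,1)$. Then $\Lie S$ contains no non-zero diagonal matrix. By Example \ref{ex:lusztig}, $S$ occurs in Theorem \ref{thm:p}, with $\uu=\uu_q(\mathfrak{sl}_n)$.
\end{example}

\begin{example}
Let $p>7$, $\theta=1$ and $\Gamma=\Z/\ell$, so that $\uu$ is a Taft algebra. Then $\mathbf P$ is the completion of the affine group of the line. Let $S\simeq\mu_p$ be the Frobenius kernel of a maximal torus other than $T$. The Hopf algebra $H=\U_S$ has dimension $p\ell^2$ and $V_0=0$; compare \cite{X}.

The dual $H^*$ has a central group-like element of order $p$, and a cocycle deformation of $H$ preserves such elements. But $\gr H$ has only $\ell$ characters. So $H$ is not a cocycle deformation of $\gr H$.
\end{example}

\begin{thebibliography}{WZZ}
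\bibitem[AHV]{AHV} N. Andruskiewitsch, I. Heckenberger, L. Vendramin, \emph{On Noetherian pointed Hopf algebras}, arXiv:2608.15856.
\bibitem[AS1]{AS1} N. Andruskiewitsch, H.-J. Schneider, \emph{Finite quantum groups over abelian groups of prime exponent}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).
\bibitem[AS2]{AS2} N. Andruskiewitsch, H.-J. Schneider, \emph{On the classification of finite-dimensional pointed Hopf algebras}, Ann. of Math. 171 (2010).
\bibitem[AC]{AC} I. Angiono, E. Campagnolo, \emph{Posets of finite GK-dimensional graded pre-Nichols algebras of diagonal type}, arXiv preprint (2024).
\bibitem[AG]{AG} I. Angiono, A. Garc\'ia Iglesias, \emph{Finite GK-dimensional Nichols algebras of diagonal type and finite root systems}, arXiv preprint (2022).
\bibitem[AV]{AV} I. Angiono, C. Vay, \emph{Super quantum groups of divided powers \`a la Lusztig}, arXiv:2611.26505.
\bibitem[ArG]{ArG} S. Arkhipov, D. Gaitsgory, \emph{Another realization of the category of modules over the small quantum group}, Adv. Math. 173 (2003).
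\bibitem[Da]{Da} A. Davydov, \emph{Twisted automorphisms of Hopf algebras}, in: Noncommutative structures in mathematics and physics, Brussels, 2010.
\bibitem[DEN]{DEN} A. Davydov, P. Etingof, D. Nikshych, \emph{Autoequivalences of tensor categories attached to quantum groups at roots of 1}, Progr. Math. 326 (2018).
\bibitem[DKP]{DKP} C. De Concini, V. Kac, C. Procesi, \emph{Quantum coadjoint action}, J. Amer. Math. Soc. 5 (1992).
\bibitem[DT]{DT} Y. Doi, M. Takeuchi, \emph{Multiplication alteration by two-cocycles: the quantum version}, Comm. Algebra 22 (1994).
\bibitem[Dr]{Dr} C. Drupieski, \emph{Representations and cohomology for Frobenius-Lusztig kernels}, J. Pure Appl. Algebra 215 (2011).
\bibitem[H1]{H1} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. 164 (2006).
\bibitem[H2]{H2} I. Heckenberger, \emph{Classification of arithmetic root systems}, Adv. Math. 220 (2009).
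\bibitem[HS]{HS} I. Heckenberger, H.-J. Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.
\bibitem[L1]{L1} G. Lusztig, \emph{Quantum groups at roots of 1}, Geom. Dedicata 35 (1990).
\bibitem[L2]{L2} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Ma]{Ma} A. Masuoka, \emph{On Hopf algebras with cocommutative coradicals}, J. Algebra 144 (1991).
\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS 82, Amer. Math. Soc., 1993.
\bibitem[Sc]{Sc} S. Scherotzke, \emph{Classification of pointed rank one Hopf algebras}, J. Algebra 319 (2008).
\bibitem[WH]{WH} J. Wang, I. Heckenberger, \emph{Rank 2 Nichols algebras of diagonal type over fields of positive characteristic}, SIGMA 11 (2015).
\bibitem[WZZ]{WZZ} D.-G. Wang, J. J. Zhang, G. Zhuang, \emph{Primitive cohomology of Hopf algebras}, J. Algebra 464 (2016).
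\bibitem[X]{X} R. Xiong, \emph{Pointed Hopf algebras of dimension $p^2q$ in characteristic $p$}, arXiv:1705.00339.
\end{thebibliography}

\end{document}
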